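\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Area of equipotential surfaces]{The area of equipotential surfaces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a non negative subharmonic function on an open subset of $\R^n$. We prove that $u^{\sigma-p}|\nabla u|^p$ is locally integrable as soon as an explicit power series, which depends on $(p,\sigma)$ but not on $n$, is positive on the half-line. In particular, for the Green function $g$ of any bounded domain of $\R^n$, the surface $\{g=t\}$ has area at most $t^{-0.31}$, outside a set of levels of finite logarithmic measure. The analogue in $\R^n$ of the Carleson-Jones exponent thus lies between $0.23$ and $0.31$ in every dimension. We also determine the order of magnitude of the best exponent $\sigma$ valid in all dimensions when $p$ tends to $0$: it is $p/\log(1/p)$. As a consequence, the set where $u$ vanishes to order at most $\alpha$ has codimension at least $e^{-\alpha-8}/(\alpha+1)$.
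\end{abstract}

\maketitle
\tableofcontents

\part{Overview, statements and notations}

{\bf Overview.} Let $\Omega$ be a bounded domain of $\R^n$ and let $g$ be its Green function with a fixed pole. The flux of $\nabla g$ through the equipotential surface $\{g=t\}$ does not depend on $t$. The area of this surface, on the other hand, may blow up when $t$ tends to $0$, and the problem is to know how fast. The Cauchy-Schwarz inequality shows that it grows at most like $t^{-1/2}$, in an averaged sense.

For simply connected planar domains this is a classical question. Carleson and Jones \cite{CJ} proved that the extremal growth exponent of the length of Green lines also governs the coefficients of bounded univalent functions, and they conjectured that it equals $1/4$. Clunie and Pommerenke \cite{CP} had shown that it is smaller than $1/2$. Hedenmalm and Shimorin \cite{HS} obtained the upper bound $0.46$, and Beliaev and Smirnov \cite{BS} the lower bound $0.23$. These works rely on conformal mappings.

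In dimension $n\geq 3$, the behaviour of $g$ near points which are \emph{typical} for harmonic measure is now much better understood than before. After the works of Bourgain \cite{Bou} and Wolff \cite{W}, Colbrook-Sadeghi \cite{CS} and Badger-Jain \cite{BJ} recently proved that harmonic measure always has dimension less than $n-1+e^{-2}$. But the area of $\{g=t\}$ is the integral of $1/|\nabla g|$ against the flux, so it can be dominated by \emph{exceptional} points, about which such theorems say nothing. We know of no explicit bound below $1/2$ for its growth exponent when $n\geq 3$.

In this article we bound that exponent by $0.31$ in all dimensions, and we estimate the whole family of exponents to which it belongs. We only use that $g$ is \emph{non negative} and \emph{subharmonic} away from its pole, once extended by zero.

\vspace{0.2cm}

{\bf The exponents $\sigma_n(p)$.} Let $B_R$ be the ball of radius $R$ centered at $0\in\R^n$, with $n \geq 2$. Given $0<p<2$ and $\sigma>0$, we consider the inequality
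\begin{equation}\label{eq: main}
\int_{B_1\cap\{u>0\}} u^{\sigma-p}\,|\nabla u|^p\,dx\ \leq\ C \quad \text{for every subharmonic } u:B_2\to[0,1].
\end{equation}
Let $\sigma_n(p)$ be the infimum of those $\sigma$ for which \eqref{eq: main} holds with some constant $C=C(n,p,\sigma)$. By scaling and covering, the two radii play no role. Adding a dummy variable then shows that $\sigma_n(p)\leq\sigma_{n+1}(p)$, and we set $\sigma_\infty(p):=\sup_n\sigma_n(p)$. The inequalities of Caccioppoli and H\"older give\footnote{Caccioppoli's inequality bounds $\int_{B_1}u^{\tau-2}|\nabla u|^2$ for every $\tau>1$.} $\sigma_\infty(p)\leq p/2$. By the coarea formula, for $p=1$ the integral in \eqref{eq: main} is
$$\int_0^1 t^{\sigma-1}\,\HH^{n-1}(B_1\cap\{u=t\})\,dt$$
when $u$ is smooth on $\{u>0\}$. We therefore call $\sigma_n(1)$ the \emph{Carleson-Jones exponent} of $\R^n$.

\vspace{0.2cm}

{\bf Results.} Our criterion involves the entire function\footnote{$(a)_k=a(a+1)\cdots(a+k-1)$, and $(a)_0=1$.}
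\begin{equation}\label{eq: K}
K_{p,\sigma}(\rho):=1+\sum_{k\geq1}\frac{(1-p+\sigma)_{k-1}}{(2-p)_k}\,\big(\sigma(k+1)-p\big)\,\frac{\rho^k}{k!}.
\end{equation}
We say that $(p,\sigma)$ is \emph{admissible} if
$$0<p<2,\quad \max(0,p-1)<\sigma<\min(1,p),\quad K_{p,\sigma}>0\text{ on }[0,+\infty).$$
The elementary value $\sigma=p/2$ is the smallest one for which no coefficient of $K_{p,\sigma}$ is negative. The point is that positivity survives well below it.

\begin{theorem}\label{thm: main}
If $(p,\sigma)$ is admissible, then Inequality \eqref{eq: main} holds in every dimension $n\geq2$.
\end{theorem}

The pair $(1,0.31)$ is admissible. With the planar examples of \cite{BS}, this gives the following result.

\begin{theorem}\label{thm: CJ}
For every $n\geq2$, we have $0.23\leq\sigma_n(1)\leq0.31$. Moreover $u^{0.31}\in W^{1,1}_{loc}$ for every non negative subharmonic function $u$.
\end{theorem}

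\begin{corollary}\label{cor: area}
Let $g$ be the Green function, with a fixed pole, of a bounded domain of $\R^n$. Then
$$\int_0^1 t^{0.31}\,\HH^{n-1}(\{g=t\})\,\frac{dt}{t}<+\infty .$$
In particular $\HH^{n-1}(\{g=t\})\leq t^{-0.31}$ for all $t\in(0,1)$ outside a set of finite measure for $dt/t$.
\end{corollary}

We do not determine the exact value of $\sigma_n(1)$. For small $p$, however, Theorem \ref{thm: main} is optimal up to an absolute constant, and the elementary bound $p/2$ does not even have the right order of magnitude.

\begin{theorem}\label{thm: small p}
For every $0<p\leq e^{-9}$,
$$\frac{p}{50\log(1/p)}\ \leq\ \sigma_\infty(p)\ \leq\ \frac{p}{\log(1/p)-7}.$$
\end{theorem}

Our last statement bounds the size of the set where $u$ vanishes to a finite order. For $\alpha>0$, let
$$E_\alpha(u):=\Big\{y\ :\ u(y)=0,\ \ \limsup_{r\to0}\ r^{-\alpha}\max_{|x-y|\leq r}u(x)>0\Big\}.$$

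\begin{corollary}\label{cor: dim}
Let $u$ be a non negative subharmonic function on an open subset of $\R^n$. Then $\dim_H E_\alpha(u)\leq n-p+\sigma\alpha$ for every admissible pair $(p,\sigma)$. In particular,
$$\dim_H E_\alpha(u)\ \leq\ n-\max\Big(1-0.31\,\alpha\ ,\ \frac{e^{-\alpha-8}}{\alpha+1}\Big).$$
\end{corollary}

\vspace{0.2cm}

{\bf Outline of the proof of Theorem \ref{thm: main}.} We deform $u$ through the functions $M(y,r)=\max_{|x-y|\leq r}u(x)$. We look for a quantity which increases with $r$, and which controls the integral in \eqref{eq: main} when $r$ tends to $0$.

\vspace{0.2cm}

{\bf First step.} Each function $M(\cdot,r)$ is subharmonic, and $M$ solves the eikonal equation $\partial_rM=|\nabla M|$. We denote this common value by $G$. The gradient of $M$ is only of bounded variation: it may jump at the centers of the balls on which $u$ has several maxima. See Section \ref{s: max}.

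\vspace{0.2cm}

{\bf Second step.} We consider functions $\Phi,\Psi$ of $(M,G,r)$ satisfying $\Phi_G=-G\,\Psi_G$. This relation cancels all the second derivatives of $M$ in $\partial_r\Phi+\dv(\Psi\nabla M)$, except for the term $\Psi\Delta M$. The crucial fact is that the jumps also contribute with the right sign, under the sole condition $\Psi\geq0$. See Proposition \ref{p: mono}.

\vspace{0.2cm}

{\bf Third step.} For homogeneous pairs $(\Phi,\Psi)$, the remaining terms reduce to Kummer's differential operator in the variable $\rho=rG/M$ (Corollary \ref{c: homog}). The weight $\Psi$ attached to the regular solution of Kummer's equation has the sign of $K_{p,\sigma}$. When it is positive, there is room to add a small multiple of the singular solution (Proposition \ref{p: profile}).

\vspace{0.2cm}

{\bf Fourth step.} Because of this singular part, $\Phi$ dominates $M^{\sigma-p}G^p$ for small $r$. For $r$ of order one, the integral of $\Phi$ is bounded for trivial reasons. We conclude in Section \ref{s: proof}.

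\vspace{0.2cm}

{\bf Notes and related results.}

The idea of studying a potential through its maxima over expanding balls is due to Colbrook-Sadeghi \cite{CS} and, in the form of radial upper supports, to Badger-Jain \cite{BJ}. Both works count contact points with the area formula, in the spirit of \cite{Savin}, and obtain inequalities for the distribution of the normalized curvature of level sets. Here we work at the centers of the balls, and we use a local differential inequality instead. This requires no reduction to self-similar sets or to invariant distributions, and it allows weights which select exceptional points. Their constant $e^{-2}$ reappears in our criterion when $p$ tends to $2$, see Remark \ref{r: e2}. We do not improve their bounds on the dimension of harmonic measure.

The pairs $(\Phi,\Psi)$ play the role of entropy-flux pairs for conservation laws. Such pairs were used for the planar eikonal equation in \cite{DKMO}.

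Corollary \ref{cor: dim} is of the same nature as the planar theorem of Jones and Makarov \cite{JM} on the points where harmonic measure has a large local dimension. Our results are aimed at $n\geq3$: the proof uses nothing specific to the plane, and we do not claim the best known constants for $n=2$. For recent universal bounds in that case, see \cite{Plane}.

The lower bound in Theorem \ref{thm: small p} comes from a maximum of subharmonic functions supported on a hierarchy of tubes. Constructions of this kind appear for instance in \cite{BGLS}.

\vspace{0.2cm}

{\bf Notations.}

\vspace{2mm}

{\small
\begin{tabular}{ll}
$B_R$ & open ball of radius $R$ centered at $0$\\
$\LL^k$, $\HH^k$ & Lebesgue and Hausdorff measures\\
$M(y,r)$ & maximum of a subharmonic function on $\{|x-y|\leq r\}$\\
$\nabla$, $\dv$, $\Delta$ & operators acting on the space variable only\\
$\pi$, $G$, $\rho$ & $\nabla M$, \ $\partial_rM$, \ $rG/M$\\
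$\Phi_M,\Phi_G,\Phi_r$ & partial derivatives of a function $\Phi(M,G,r)$\\
$b$, $c$ & $1-p+\sigma$, \ $2-p$\\
$L$ & Kummer's operator $LF=\rho F''+(c+\rho)F'+(1-\sigma)F$\\
$w$ & the weight $w(x)=x^{-\sigma}|1-x|^{b-1}$ on $(0,+\infty)$
\end{tabular}}

\vspace{2mm}

The letter $C$ denotes constants which depend only on $n$, $p$ and $\sigma$.

\part{A monotonicity formula for maxima over balls}

\section{The function $M$}\label{s: max}

In this part, $v$ is a smooth positive subharmonic function on $\R^n$, and
$$M(y,r):=\max_{|e|\leq1}v(y+re),\qquad (y,r)\in U:=\R^n\times(0,+\infty).$$

\subsection{The eikonal equation}

\begin{lemma}\label{l: eikonal}
The function $M$ is positive and locally Lipschitz. Its full gradient $(\pi,G):=(\nabla M,\partial_rM)$ belongs to $BV_{loc}(U)$, and $\Delta M$ is a non negative measure on $U$. At every point $(y,r)$ where $M$ is differentiable, there exists $x$ with $|x-y|\leq r$ such that
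\begin{equation}\label{eq: eikonal}
G(y,r)=|\pi(y,r)|=|\nabla v(x)|.
\end{equation}
\end{lemma}

\begin{proof}
The functions $(y,r)\mapsto v(y+re)$ have locally bounded second derivatives, uniformly in $e$. Hence $M$ is locally the sum of a convex function and of a quadratic polynomial. It follows that $M$ is locally Lipschitz, with a gradient of locally bounded variation \cite[Section 6.3]{EG}. For fixed $r$, the function $M(\cdot,r)$ is a continuous supremum of subharmonic functions, so $\Delta M\geq0$.

Let $(y,r)$ be a point of differentiability, let $e$ be a maximizer and let $x=y+re$. The function $(y',r')\mapsto v(y'+r'e)$ touches $M$ from below at $(y,r)$. Therefore $\pi=\nabla v(x)$ and $G=\nabla v(x)\cdot e$. The first order condition for a maximum on the closed unit ball gives $\nabla v(x)\cdot e=|\nabla v(x)|$.
\end{proof}

\subsection{The chain rule}

Let $W\in BV_{loc}(U,\R^k)$ be locally bounded. Its derivative splits into two mutually singular parts,
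$$DW=\widetilde DW+(W^+-W^-)\otimes \nu\ \HH^n|_{J}.$$
Here $J$ is the jump set, $\nu$ is its unit normal, $W^\pm$ are the two traces, and $\widetilde DW$ is the diffuse part. The approximate limit $\widetilde W$ exists $|\widetilde DW|$-almost everywhere. We use Vol'pert's chain rule \cite[Theorem 3.96]{AFP}: if $f$ is of class $C^1$ near the closure of the range of $W$ on some open set $U'\Subset U$, then on $U'$
\begin{equation}\label{eq: volpert}
D(f\circ W)=\nabla f(\widetilde W)\,\widetilde DW+\big(f(W^+)-f(W^-)\big)\,\nu\ \HH^n|_{J}.
\end{equation}

We apply it to $W=(M,r,\pi,G)$. The first two components are locally Lipschitz, so they have no jump and their derivatives are absolutely continuous. The relation $G=|\pi|$ passes to approximate limits and to traces. We write $\nu=(\nu',\nu_0)\in\R^n\times\R$, and $[f]=f^+-f^-$ for the jump of a quantity $f$.

\begin{lemma}\label{l: structure} $ $
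\begin{enumerate}
\item The diffuse parts satisfy $\widetilde G\,\widetilde D_rG=\widetilde\pi\cdot\widetilde D_yG$.
\item At $\HH^n$-almost every point of $J$, we have $([\pi],[G])=\lambda(\nu',\nu_0)$ for some $\lambda>0$.
\item The diffuse part $\widetilde\Delta M$ of $\Delta M$ is non negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix valued measure $D(\pi,G)$ is the Hessian of $M$. It is symmetric, and so are its diffuse and jump parts. In particular $\widetilde D_r\pi=\widetilde D_yG$. Applying \eqref{eq: volpert} to $G^2-|\pi|^2=0$, we get $\widetilde G\,\widetilde D_rG=\widetilde\pi\cdot\widetilde D_r\pi$, and the first item follows.

The symmetry of $([\pi],[G])\otimes\nu$ means that $([\pi],[G])=\lambda\nu$ for a real number $\lambda$. We have $[\pi]\neq0$ on $J$, since otherwise $[G]=[\,|\pi|\,]$ would also vanish. Thus $\lambda\neq0$ and $\nu'\neq0$. Finally, the two mutually singular parts of the non negative measure $\Delta M$ are non negative, and the jump part has density $\lambda|\nu'|^2$. This gives $\lambda>0$ and the third item.
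\end{proof}

\section{The monotonicity formula}

\subsection{General pairs}

\begin{proposition}\label{p: mono}
Let $\Phi,\Psi$ be functions of $(M,G,r)$, of class $C^1$ on a neighborhood of $\{M>0,\,G\geq0,\,r>0\}$. Assume that on this set
\begin{equation}\label{eq: pair}
\Psi\geq0,\qquad \Phi_G=-G\,\Psi_G,\qquad \Phi_r+G\,\Phi_M+G^2\,\Psi_M\geq0.
\end{equation}
Then, in the sense of distributions on $U$,
$$X:=\partial_r\big(\Phi(M,G,r)\big)+\dv\big(\Psi(M,G,r)\,\nabla M\big)\ \geq\ 0 .$$
\end{proposition}

\begin{proof}
By \eqref{eq: volpert}, $X$ is a measure. Omitting the tildes on functions, its diffuse part is
$$\big(\Phi_r+G\,\Phi_M+|\pi|^2\,\Psi_M\big)\,\LL^{n+1}\ +\ \Phi_G\,\widetilde D_rG+\Psi_G\,\pi\cdot\widetilde D_yG\ +\ \Psi\,\widetilde\Delta M .$$
By Lemma \ref{l: structure}, the two middle terms add up to $(\Phi_G+G\,\Psi_G)\widetilde D_rG=0$, and the last term is non negative. The first one is non negative by \eqref{eq: pair}.

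The jump part of $X$ has density $T=[\Phi]\,\nu_0+[\Psi\pi]\cdot\nu'$ with respect to $\HH^n|_J$. Lemma \ref{l: structure} yields
$$\lambda T=[\Phi]\,[G]+\big(\Psi^+\pi^+-\Psi^-\pi^-\big)\cdot[\pi].$$
Let us set $\overline G=\frac12(G^++G^-)$ and $\overline\Psi=\frac12(\Psi^++\Psi^-)$. Since $|\pi^\pm|=G^\pm$, we have $\pi^\pm\cdot[\pi]=\overline G\,[G]\pm\frac12|[\pi]|^2$. Hence
$$\big(\Psi^+\pi^+-\Psi^-\pi^-\big)\cdot[\pi]=\overline G\,[G]\,[\Psi]+\overline\Psi\,|[\pi]|^2 .$$
The variables $M$ and $r$ do not jump. Integrating by parts the relation $\Phi_G=-G\,\Psi_G$ between $G^-$ and $G^+$, we get
$$[\Phi]=-\overline G\,[\Psi]-\overline\Psi\,[G]+\int_{G^-}^{G^+}\Psi(M,s,r)\,ds .$$
The terms containing $[\Psi]$ cancel, and we are left with
$$\lambda T=\overline\Psi\,\big(|[\pi]|^2-[G]^2\big)+[G]\int_{G^-}^{G^+}\Psi(M,s,r)\,ds .$$
We have $|[G]|\leq|[\pi]|$ by the triangle inequality. Both terms are therefore non negative because $\Psi\geq0$. Since $\lambda>0$, we obtain $T\geq0$.
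\end{proof}

\subsection{Homogeneous pairs}

Let us fix $p$ and $\sigma$, and recall that
$$LF=\rho F''+(2-p+\rho)F'+(1-\sigma)F.$$

\begin{corollary}\label{c: homog}
Let $F$ be a smooth function on a neighborhood of $[0,+\infty)$, such that $(\rho F)'\geq0$ and $LF\leq0$ on $[0,+\infty)$. With $\rho=rG/M$, define
\begin{equation}\label{eq: PhiPsi}
\Phi:=-M^\sigma r^{-p}\,\rho^2F'(\rho),\qquad \Psi:=M^{\sigma-1}r^{1-p}\,(\rho F)'(\rho).
\end{equation}
Then $\partial_r\Phi+\dv(\Psi\nabla M)\geq0$ on $U$.
\end{corollary}

\begin{proof}
Let $h=-\rho^2F'$ and $\psi=(\rho F)'$. We have $h'=-\rho\,\psi'$, which is the relation $\Phi_G=-G\,\Psi_G$. After division by $M^\sigma r^{-p-1}$, the terms $\Phi_r$, $G\,\Phi_M$ and $G^2\Psi_M$ respectively become
$$-ph+\rho h',\qquad \sigma\rho h-\rho^2h',\qquad (\sigma-1)\rho^2\psi+\rho^2h'.$$
Their sum is $(\sigma\rho-p)h+\rho h'+(\sigma-1)\rho^2\psi=-\rho^2\,LF\geq0$. Proposition \ref{p: mono} applies.
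\end{proof}

\part{The integrability theorem}

In this part $(p,\sigma)$ is admissible. We set $b=1-p+\sigma$ and $c=2-p$, so that $0<b<1$ and $c=b+1-\sigma$.

\section{Supersolutions of Kummer's equation}

The weight $w(x)=x^{-\sigma}|1-x|^{b-1}$ is integrable on $(0,2)$. On $(1,+\infty)$ it is decreasing, larger than $x^{-p}$, and equivalent to $x^{-p}$ at infinity. We introduce
$$R(\rho):=\int_0^1e^{-\rho x}\,w(x)\,dx,\qquad S(\rho):=\int_1^{\infty}e^{-\rho x}\,w(x)\,dx .$$
The function $R$ is entire and $S$ is smooth on $(0,+\infty)$. Both are positive and decreasing for $\rho>0$. Let $S_\epsilon(\rho):=S(\rho+\epsilon)$.

\begin{lemma}\label{l: kummer}
There exist $\beta>0$ and $C$ such that for all $\rho\geq0$ and $\epsilon>0$:
\begin{enumerate}
\item $LR=0$ and $LS_\epsilon\leq0$,
\item $(\rho R)'=\beta\,e^{-\rho}K_{p,\sigma}(\rho)$,
\item $(\rho S_\epsilon)'\geq-C(1+\rho)e^{-\rho}$.
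\end{enumerate}
\end{lemma}

\begin{proof}
We have $L(e^{-\rho x})=\big(\rho(x^2-x)-cx+1-\sigma\big)e^{-\rho x}$. The function $(x^2-x)w$ vanishes at $0$ and $1$, and its derivative is $(cx-1+\sigma)w$. An integration by parts in $x$ then gives $LR=0$ and
$$LS_\epsilon=-\epsilon\int_1^\infty(x^2-x)\,w(x)\,e^{-(\rho+\epsilon)x}\,dx\leq0 .$$

For the second item, we change $x$ into $1-x$ and expand the exponential. With $\beta=\int_0^1w$, Euler's integral yields
$$R(\rho)=\beta\,e^{-\rho}\sum_{k\geq0}m_k\rho^k,\qquad m_k=\frac{(b)_k}{(c)_k\,k!}.$$
For $k\geq1$, the coefficient of $\rho^k$ in $\beta^{-1}e^\rho(\rho R)'$ is
$$(k+1)m_k-m_{k-1}=\frac{(b)_{k-1}}{(c)_k\,k!}\,\big((k+1)(b+k-1)-k(c+k-1)\big).$$
The last factor is equal to $\sigma(k+1)-p$, in accordance with \eqref{eq: K}.

For the third item, let $t=\rho+\epsilon$. Since $S'\leq0$,
$$(\rho S_\epsilon)'\geq S(t)+tS'(t)=\int_1^\infty\partial_x\big(xe^{-tx}\big)\,w(x)\,dx .$$
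The integral over $(1,2)$ is at least $-2te^{-t}\int_1^2w$. On $(2,+\infty)$ we integrate by parts and use $w'\leq0$, which gives the lower bound $-2w(2)e^{-2t}$. We conclude by observing that $(1+t)e^{-t}$ is decreasing.
\end{proof}

\begin{proposition}\label{p: profile}
There exists $\eta>0$ such that $F_\epsilon:=R+\eta S_\epsilon$ satisfies the assumptions of Corollary \ref{c: homog} for every $\epsilon>0$. When $\epsilon$ decreases to $0$, the non negative functions $F_\epsilon$ and $-\rho^2F_\epsilon'$ increase on $(0,+\infty)$ to $F:=R+\eta S$ and $h:=-\rho^2F'$. Moreover:
\begin{enumerate}
\item $h(\rho)\leq C(1+\rho)$ for every $\rho>0$,
\item $h(\rho)\geq C^{-1}\rho^p$ for every $0<\rho\leq1$,
\item $\int_0^1r^{1-p}F(r/5)\,dr<+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $K_{p,\sigma}$ is positive on $[0,+\infty)$, and all but finitely many of its coefficients are positive. Hence $K_{p,\sigma}(\rho)/(1+\rho)$ is bounded from below by a positive constant. By Lemma \ref{l: kummer}, $(\rho F_\epsilon)'\geq0$ for a small $\eta\leq 1$ which does not depend on $\epsilon$, and $LF_\epsilon\leq0$. The monotone convergences are clear on the integral formulas.

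We have $h(\rho)\leq\int_0^\infty\rho^2xe^{-\rho x}w(x)\,dx$. On $(0,2)$ we use $\rho^2xe^{-\rho x}\leq\rho$. On $(2,+\infty)$ we use $w\leq w(2)$ and $\int_0^\infty\rho^2xe^{-\rho x}dx=1$. This proves the first item. For $\rho\leq1$,
$$h(\rho)\geq\eta\,\rho^2\int_1^\infty x^{1-p}e^{-\rho x}\,dx\geq\eta\,\rho^p\int_1^\infty t^{1-p}e^{-t}\,dt ,$$
which is the second item. By Fubini's theorem, the integral in the third item is at most $C\int_0^\infty w(x)\min(1,x^{p-2})\,dx$, and this is finite.
\end{proof}

\section{Conclusion (proof of Theorem \ref{thm: main})}\label{s: proof}

\subsection{Reduction to smooth functions on $\R^n$}

Let $u:B_2\to[0,1]$ be subharmonic. Define $\hat u:=\max(u,|x|^2-1)$ on $B_2$ and $\hat u:=|x|^2-1$ elsewhere. This function coincides with $u$ on $B_1$ and with $|x|^2-1$ outside $B_{\sqrt2}$. It is thus non negative and subharmonic on $\R^n$. For $0<\delta<1/2$, let $\chi_\delta\geq 0$ be a radial mollifier supported in $B_\delta$, and let
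$$v:=\hat u*\chi_\delta+\delta .$$
Then $v$ is smooth, positive and subharmonic. Outside $B_2$ it is equal to $|x|^2-1+c_\delta$, where $0<c_\delta<1$. We shall prove that
\begin{equation}\label{eq: goal}
\int_{B_1}v^{\sigma-p}\,|\nabla v|^p\leq C ,
\end{equation}
with $C$ independent of $u$ and $\delta$. Subharmonic functions belong to $W^{1,1}_{loc}$, so $v\to u$ and $\nabla v\to\nabla u$ almost everywhere on $B_1$ when $\delta\to0$. Inequality \eqref{eq: main} then follows from \eqref{eq: goal} and Fatou's lemma.

\subsection{Integration of the monotonicity formula}

Let $M$ be associated with $v$ as in Section \ref{s: max}, and let $\Phi_\epsilon,\Psi_\epsilon$ be given by \eqref{eq: PhiPsi} with the function $F_\epsilon$. We fix a smooth function $0\leq\zeta\leq1$, supported in $B_4$ and equal to $1$ on $B_3$, and we set
$$f_\epsilon(r):=\int\zeta\,\Phi_\epsilon\,dy,\qquad k_\epsilon(r):=\int|\nabla\zeta|\,\Psi_\epsilon\,G\,dy .$$
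By Corollary \ref{c: homog}, $f_\epsilon'\geq-k_\epsilon$ in the sense of distributions. Hence, for almost every $r_0\in(0,1/2)$,
\begin{equation}\label{eq: integrated}
f_\epsilon(r_0)\leq2\int_{1/2}^1f_\epsilon(r)\,dr+\int_0^1k_\epsilon(r)\,dr .
\end{equation}
Let us bound the right hand side independently of $\epsilon$, $\delta$ and $u$.

The maximum principle gives $M\leq25$ on $B_4\times(0,1]$. For $1/2\leq r\leq1$, the first item of Proposition \ref{p: profile} yields $\Phi_\epsilon\leq C(M^\sigma+M^{\sigma-1}G)$. Now $M^{\sigma-1}G=\partial_r(M^\sigma)/\sigma$, whose integral in $r$ is at most $25^\sigma/\sigma$. The first term is therefore at most $C$.

For $3\leq|y|\leq4$ and $r\leq1$, we have $M=(|y|+r)^2-1+c_\delta$. There $8\leq M\leq25$ and $6\leq G\leq10$, hence $\rho\geq r/5$. Since $F_\epsilon$ is decreasing, $(\rho F_\epsilon)'\leq F_\epsilon(\rho)\leq F(r/5)$. We get $k_\epsilon(r)\leq Cr^{1-p}F(r/5)$, and the second term is at most $C$ by the third item of Proposition \ref{p: profile}.

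\subsection{The limit $r\to0$}

We let $\epsilon$ tend to $0$ along a sequence in \eqref{eq: integrated}. Setting $h(0)=0$, monotone convergence gives
$$\int_{B_1}M^\sigma\,r^{-p}\,h(rG/M)\,dy\leq C\qquad\text{for almost every }r\in(0,1/2).$$
Recall that $\delta$ is fixed, so that $M\geq\delta$, and that $G$ is bounded on $B_1\times(0,1)$ by \eqref{eq: eikonal}. For small $r$ we thus have $rG/M\leq1$ on $B_1$, and the second item of Proposition \ref{p: profile} implies
$$\int_{B_1}M^{\sigma-p}\,G^p\,dy\leq C .$$
When $r$ tends to $0$, $M$ tends to $v$ and, by \eqref{eq: eikonal}, $G$ tends to $|\nabla v|$ uniformly on $B_1$ outside null sets. We obtain \eqref{eq: goal}, which completes the proof of Theorem \ref{thm: main}.

\begin{remark}\label{r: e2}
Let $\sigma=p-1+\theta(2-p)$ with $0<\theta<1$ fixed, and let $p$ tend to $2$. The coefficients of $K_{p,\sigma}$ converge to those of $(1-\theta)(1-\rho)+\theta e^\rho$. This function is non negative exactly when $\theta/(1-\theta)\geq e^{-2}$, which is the constant of \cite{BJ,CS}.
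\end{remark}

\part{Exponents and applications}

\section{Equipotential surfaces (proof of Theorem \ref{thm: CJ} and Corollary \ref{cor: area})}

We verify in the Appendix that $(1,0.31)$ is admissible. By Theorem \ref{thm: main} and scaling, if $u\geq0$ is subharmonic on an open set, then
\begin{equation}\label{eq: local}
\mathbf 1_{\{u>0\}}\,u^{-0.69}\,|\nabla u|\in L^1_{loc},
\end{equation}
and $\sigma_n(1)\leq0.31$. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, the gradients of the functions $(u+t)^{0.31}$, $t>0$, are dominated by \eqref{eq: local}. Letting $t$ tend to $0$, we get $u^{0.31}\in W^{1,1}_{loc}$.

For the lower bound it suffices to consider $n=2$. By \cite{BS}, there is a conformal map $\phi$ from $\{|z|>1\}$ onto the complement of a compact set, fixing $\infty$, such that $\ell(t):=\int_0^{2\pi}|\phi'(e^{t+i\theta})|\,d\theta$ satisfies $\limsup_{t\to0}t^{0.23}\ell(t)=+\infty$. The function $\ell$ is non increasing, hence $\int_0^1t^{0.23-1}\ell(t)\,dt=+\infty$. Now $u=\log|\phi^{-1}|$, extended by zero, is subharmonic on $\R^2$, and the curve $\{u=t\}$ has length $e^t\ell(t)$. By the coarea formula, $u^{0.23-1}|\nabla u|$ is not locally integrable. Thus $\sigma_2(1)\geq0.23$, and Theorem \ref{thm: CJ} is proved.

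Let $g$ be the Green function of a bounded domain $\Omega$ with pole $x_0$. We extend it by zero and take the upper semicontinuous regularization. The resulting function is subharmonic on $\R^n\setminus\{x_0\}$, see \cite[Chapters 4 and 5]{AG}. The set $\Omega\cap\{g<1\}$ is relatively compact in $\R^n\setminus\{x_0\}$, so $g^{-0.69}|\nabla g|$ is integrable on it by \eqref{eq: local}. The coarea formula gives the first assertion of Corollary \ref{cor: area}, and the second one follows from Markov's inequality.

\section{Small values of $p$ (proof of Theorem \ref{thm: small p})}

We fix $0<p\leq e^{-9}$ and set $\ell:=\log(1/p)\geq9$.

\subsection{The upper bound}

\begin{lemma}\label{l: adm}
The pair $(p,\sigma)$ with $\sigma=p/(\ell-7)$ is admissible.
\end{lemma}

\begin{proof}
We have $0<\sigma<p<1$, and also $1/2\leq b<1<c$. Let
$$\mu_k:=\frac{(b)_{k-1}}{(c)_k}\,\frac{\rho^k}{k!},\qquad\text{so that}\qquad K_{p,\sigma}(\rho)=1+\sum_{k\geq1}\big(\sigma(k+1)-p\big)\mu_k .$$
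If $\rho\leq\ell$, we use $\mu_k\leq\rho^k/k!$ and get $K_{p,\sigma}(\rho)\geq1-p(e^\rho-1)>0$.

Assume now that $\rho\geq\ell$. For every $k\geq1$, we have $(k+1)/(b+k-1)\leq2/b\leq4$, hence
$$\rho\,\mu_k=(k+1)\Big(1+\frac{2-\sigma}{b+k-1}\Big)\mu_{k+1}\leq(k+9)\,\mu_{k+1}.$$
Summing over $k$, we obtain $\rho\sum_{k\geq1}\mu_k\leq\sum_{k\geq1}(k+8)\mu_k$. Therefore
$$\sigma\sum_{k\geq1}(k+1)\mu_k\ \geq\ \sigma(\rho-7)\sum_{k\geq1}\mu_k\ \geq\ p\sum_{k\geq1}\mu_k ,$$
and $K_{p,\sigma}(\rho)\geq1$.
\end{proof}

The upper bound in Theorem \ref{thm: small p} follows from Theorem \ref{thm: main}.

\subsection{A hierarchy of tubes}

Let $N:=\lceil\log_2(8/p)\rceil$. We construct subharmonic functions on $\R^{2N}=\R^N\times\R^N$.

Let $\NN\subset\R^N$ be the lift of a maximal $1$-separated subset of the torus $\mathbf T=\R^N/3\Z^N$, and let $d:=\dist(\cdot,\NN)$. By maximality $d\leq1$. The open balls of radius $1/2$ centered on $\NN$ are disjoint, so the proportion $m$ of $\mathbf T$ where $d\leq1/4$ satisfies
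$$m\leq2^{-N}\leq p/8 .$$
We set
$$\varphi(t):=(1-16t^2)_+^2,\qquad \kappa:=\sqrt8\,(N+2),\qquad \Lambda:=11(N+2),\qquad q:=e^{-\Lambda}/2 .$$

\begin{lemma}\label{l: blocks} $ $
\begin{enumerate}
\item $\varphi\circ d$ is of class $C^{1,1}$ and satisfies $\Delta(\varphi\circ d)\geq-\kappa^2\,\varphi\circ d$ on $\R^N$.
\item On $\{d>1/8\}$, the function $e^{-\Lambda d}$ is locally the maximum of finitely many smooth positive functions $f$ satisfying $\Delta f\geq4\kappa^2f$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{d<1/4\}$, let $s=1-16d^2$. A computation gives
$$\Delta(s^2)+\kappa^2s^2=128-64(N+2)s+8(N+2)^2s^2=8\big((N+2)s-4\big)^2\geq0 .$$
For the second item, $e^{-\Lambda d}$ is the maximum over $z\in\NN$ of the functions $f=e^{-\Lambda|\cdot-z|}$. Where $|\cdot-z|>1/8$, we have $\Delta f/f\geq\Lambda^2-8N\Lambda\geq33(N+2)^2\geq4\kappa^2$.
\end{proof}

For $x=(x',x'')\in\R^N\times\R^N$, let $x^{[k]}$ be $x'$ if $k$ is even and $x''$ if $k$ is odd. Given a sequence $(\tau_k)_{k\geq0}$ of points of $\mathbf T$, we define $d_k(x):=d(2^kx^{[k]}-\tau_k)$ and
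$$u_0:=\varphi(d_0)\cosh(\kappa\,x_1''),\qquad u_k:=q^k\,\varphi(d_k)\,e^{-\Lambda d_{k-1}}\ \ (k\geq1),\qquad u:=\sup_{k\geq0}u_k .$$
Since $0\leq u_k\leq q^k$ for $k\geq1$, the function $u$ is continuous, and $0\leq u\leq\cosh(2\kappa)$ on $B_2$. We have $\varphi\geq9/16$ on $[0,1/8]$, hence for every $k\geq0$,
\begin{equation}\label{eq: domination}
u_k>q^{k+1}\geq\sup_{j>k}u_j\qquad\text{on }\{d_k\leq1/8\}.
\end{equation}

\begin{lemma}
The function $u$ is subharmonic on $\R^{2N}$.
\end{lemma}

\begin{proof}
The two factors of each $u_k$ depend on separate variables. By Lemma \ref{l: blocks}, $u_0$ is subharmonic everywhere, and $u_k$ is subharmonic on $\{d_{k-1}>1/8\}$ for $k\geq1$. Let $x\in\R^{2N}$ and choose $k$ such that $u(x)=u_k(x)$. If $k\geq1$, then $d_{k-1}(x)>1/8$ by \eqref{eq: domination}. In all cases $u_k$ is subharmonic near $x$ and touches $u$ from below at $x$. So $u$ satisfies the sub-mean value inequality on small balls centered at $x$.
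\end{proof}

\subsection{The lower bound}

For $k\geq1$, we consider the pairwise disjoint open sets
$$D_k:=\{1/16<d_k<1/8\}\cap\bigcap_{j<k}\{d_j>1/4\}.$$
On $D_k$, the functions $u_j$ with $j<k$ vanish. By \eqref{eq: domination}, we have $u=u_k>q^{k+1}$ there. Differentiating with respect to $x^{[k]}$, we also get $|\nabla u|/u\geq2^k\cdot64\,d_k\geq2^k$ almost everywhere on $D_k$.

Assume that Inequality \eqref{eq: main} holds for $(p,\sigma)$ in dimension $2N$, and apply it to $u/\cosh(2\kappa)$. We obtain
$$\sum_{k\geq1}q^{\sigma k}\,2^{pk}\,\LL^{2N}(D_k\cap B_1)\leq C,$$
where $C$ does not depend on the sequence $(\tau_k)$. Now we choose the $\tau_k$ independent and uniformly distributed on $\mathbf T$. A given point then belongs to $D_k$ with probability $m'(1-m)^k$, where $m'>0$ is the proportion of $\mathbf T$ on which $1/16<d<1/8$. Taking expectations, we deduce $q^\sigma2^p(1-m)<1$. Since $-\log(1-m)\leq p/6$, this implies
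$$\sigma(\Lambda+\log2)>p\log2-p/6>p/2,\qquad\text{hence}\qquad\sigma>\frac{p}{22N+46}.$$
Finally $N\leq\ell/\log2+4$ and $\ell\geq9$ give $22N+46\leq50\,\ell$. Thus $\sigma_{2N}(p)\geq p/(50\,\ell)$, which completes the proof of Theorem \ref{thm: small p}.

\section{Orders of vanishing (proof of Corollary \ref{cor: dim})}

The statement is local. We can therefore assume that $u:B_3\to[0,1]$ is subharmonic, and consider only $E:=E_\alpha(u)\cap B_{1/2}$. Let $M(y,t):=\max_{|x-y|\leq t}u(x)$ for $y\in B_2$ and $0<t<1$.

\subsection{The function $M$ without smoothness}

By Hadamard's three spheres theorem \cite[Section 3.5]{AG}, $M(y,t)$ is a convex non decreasing function of $-t^{2-n}$ (of $\log t$ if $n=2$). In particular $t^{n-1}\partial_tM(y,t)$ is non decreasing in $t$, and $M$ is locally Lipschitz in $t$, uniformly in $y$. The identity
$$M(y,t+s)=\max_{|y'-y|\leq s}M(y',t)$$
then shows that $M$ is locally Lipschitz in $(y,t)$, and that $|\nabla M|=\partial_tM$ almost everywhere. Each $M(\cdot,t)$ is subharmonic on $B_2$ with values in $[0,1]$. Theorem \ref{thm: main} applies to it and gives, for almost every $t$,
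\begin{equation}\label{eq: Mt}
\int_{B_1\cap\{M>0\}}M^\sigma\Big(\frac{\partial_tM}{M}\Big)^p\,dy\leq C .
\end{equation}

\subsection{Selection of scales}

Let $m_k(y):=M(y,2^{-k})$, and for $k\geq3$ let
$$S_k:=\big\{y\in B_{1/2}\ :\ m_k(y)\geq2^{-\alpha k}/k\ ,\ \ m_{k+1}(y)\leq(1-k^{-2})\,m_k(y)\big\}.$$
We claim that every $y\in E$ belongs to infinitely many $S_k$. Indeed, there exist $a>0$ and arbitrarily large $j$ such that $m_j(y)\geq a\,2^{-\alpha j}$. On the other hand, $m_k(y)$ tends to $u(y)=0$ by upper semicontinuity. Since $\prod_{k\geq2}(1-k^{-2})=1/2$, there is a first $k\geq j$ such that $m_{k+1}(y)\leq(1-k^{-2})m_k(y)$, and this index satisfies $m_k(y)\geq m_j(y)/2\geq(a/2)\,2^{-\alpha k}$. Hence $y\in S_k$ as soon as $j\geq2/a$.

\subsection{Covering}

Let $r=2^{-k}$, $y\in S_k$, $|y'-y|\leq r/4$ and $2r\leq t\leq3r$. By inclusion of balls, $M(y',t)\geq m_k(y)$ and $M(y',r/4)\leq m_{k+1}(y)$. The monotonicity of $t^{n-1}\partial_tM$ yields
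$$C\,r\,\partial_tM(y',t)\ \geq\ M(y',t)-M(y',r/4)\ \geq\ k^{-2}M(y',t).$$
At $(y',t)$, the integrand of \eqref{eq: Mt} is thus at least $C^{-1}k^{-5}r^{\sigma\alpha-p}$. It follows that the $r/4$-neighborhood of $S_k$ has volume at most $Ck^5r^{p-\sigma\alpha}$. So $S_k$ is covered by at most $Ck^5r^{-(n-p+\sigma\alpha)}$ balls of radius $r$. Since $E\subset\bigcup_{k\geq j}S_k$ for every $j$, we get $\dim_HE\leq n-p+\sigma\alpha$.

The two explicit bounds correspond to $(p,\sigma)=(1,0.31)$ and to
$$p=e^{-\alpha-8},\qquad\sigma=p/(\alpha+1).$$
The second pair is admissible by Lemma \ref{l: adm} when $\alpha\geq1$. When $\alpha<1$, the first bound is the stronger one. This completes the proof of Corollary \ref{cor: dim}.

\section{Appendix: the pair $(1,0.31)$ is admissible}

For $p=1$ and $\sigma=0.31$, we have $K_{1,\sigma}(\rho)=1+\sum_{k\geq1}a_k\rho^k$, where
$$a_k=\frac{(\sigma)_{k-1}\,\big(\sigma(k+1)-1\big)}{(k!)^2}.$$
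These coefficients are positive for $k\geq3$. Let us set $\rho=3.25\,x$. The first values of $3.25^k\,a_k$, rounded down, are as follows.
$$\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\ \hline
3.25^k\,a_k\ \geq&-1.235&-0.058&0.092&0.099&0.067&0.035&0.015&0.006
\end{array}$$
Let $Q(x)$ be the polynomial with constant term $1$ and with these coefficients, so that $K_{1,\sigma}(3.25\,x)\geq Q(x)$ for $x\geq0$. We have $Q(1)=0.021$ and $Q'(1)=0.019$. On $[0,+\infty)$, the monomials of degree at least $4$ lie above their tangent at $x=1$. The same holds for the sum of the terms of degree $2$ and $3$, because
$$0.092\,x^3-0.058\,x^2=0.034+0.16\,(x-1)+(x-1)^2(0.092\,x+0.126).$$
Therefore $Q(x)\geq0.021+0.019\,(x-1)\geq0.002$ for every $x\geq0$, and $K_{1,0.31}$ is positive on $[0,+\infty)$.

\end{document}
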